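\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Max}{\mbox{\sc Max}}

\begin{document}

\title{Finding the Largest Empty Rectangle Containing a Query Point:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in an axis-parallel rectangle $B$, we want to report,
for any query point $q$, a largest axis-parallel subrectangle of $B$
that contains $q$ and has none of the points in its interior. We give a
short, self-contained construction of a data structure for this task,
with $O(n\log^3 n)$ storage, $O(n\log^4 n)$ preprocessing time, and
$O(\log^4 n)$ query time. This proves a theorem of Kaplan and Sharir
\cite{KS}, without its inverse Ackermann factors. The main observation
is that the areas of the maximal empty rectangles crossing a fixed line
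fit in a single, fully defined matrix, in which only $O(n)$ adjacent
$2\times2$ submatrices violate the inverse Monge inequality.
\end{abstract}

\section{Introduction}

Fix an axis-parallel rectangle $B$ and a set $P\subset B$ of $n$ points.
Call a closed axis-parallel rectangle $R\subseteq B$ \emph{empty} if $P$
misses its interior. We wish to store $P$ so that an empty rectangle of
maximum area containing a query point $q\in B$ can be found quickly.
There may be $\Theta(n^2)$ inclusion-maximal empty rectangles, so a
structure of near-linear size cannot list them.

Kaplan and Sharir \cite{KS} solved the problem with
$O(n\alpha(n)\log^3 n)$ storage, $O(n\alpha(n)\log^4 n)$ preprocessing
time, and $O(\log^4 n)$ query time, where $\alpha$ is the inverse
Ackermann function. They first deal with four kinds of rectangles that
touch the boundary of $B$. A two-dimensional range tree then assigns an
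origin to every other maximal rectangle, and these rectangles are
classified by the quadrants in which their supporting points lie. The
small classes go into a two-dimensional segment tree. The large ones
give partially defined inverse Monge matrices, which are searched using
envelopes of pseudo-segments and fractional cascading, in a way that
depends on the quadrant of $q$.

\paragraph{Our result.}
We obtain the same bounds, without the factor $\alpha(n)$, by a simpler
argument (Theorem~\ref{thm:main}). We split by vertical lines only. For
each splitting line we form one matrix of areas, with a row for each
possible bottom edge and a column for each possible top edge. A query
becomes a request for the maximum of a contiguous submatrix.

This matrix need not be inverse Monge, but it fails to be so at only
linearly many places (Lemma~\ref{lem:defects}). Each failure adds only a
constant number of alternations between the upper envelopes of two
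adjacent groups of rows (Lemma~\ref{lem:runs}), so the envelopes can be
kept in ordinary binary trees that share most of their nodes. There is
no classification of rectangles or of queries, and we do not need
partial matrices, Davenport--Schinzel bounds, matrix searching
algorithms, or fractional cascading. The only tools are balanced binary
trees and binary search. We also do not assume general position.

\paragraph{Related work.}
The query problem is due to Augustine \emph{et al.}~\cite{Aug}, whose
structure has size $O(n^2\log n)$. The bounds of \cite{KS} also appear
in Kaplan \emph{et al.}~\cite{KMNS}, as an application of submatrix
maximum queries in partial Monge matrices. Gawrychowski, Mozes, and
Weimann \cite{GMW14,GMW20} showed that the factor $\alpha(n)$ is
unnecessary, and eventually answered such matrix queries in
$O(\log\log n)$ time with linear storage. Their structures replace the
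matrix component of the solution and leave its geometric reduction in
place. They lead to better storage and query bounds than ours; what we
contribute is the proof, not the bounds.

Several of our ingredients are borrowed. Splitting at a median line, and
linking each point to its nearest neighbors that are closer to that line
(in effect, a Cartesian tree \cite{Vui}), are standard in algorithms for
the overall largest empty rectangle \cite{CDL,AS,Chan}. The Monge
property of rectangle areas is used in \cite{AS,KS}. From \cite{KS,KMNS}
we take the idea of a hierarchy of envelopes over the rows, supported by
a second hierarchy over the columns that finds maxima within a single
row. Subtrees are shared as in persistent search trees \cite{ST}. Monge
matrices with few nonzero mixed differences are studied in
\cite{Russo,GGK}. The parameter that matters here, the number of
violated adjacent Monge inequalities, was recently studied by Chen
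\cite{Chen} for min-plus products and dynamic programming.

\section{Preliminaries}

We work in the real RAM model, and assume that $B$ has positive area.
Every $q\in B$ is a corner of some small empty rectangle of positive
area, so rectangles of area zero are never answers.

\paragraph{Canonical intervals.}
Halve the index set $\{0,\ldots,N-1\}$ recursively, as evenly as
possible, down to singletons. We call the $2N-1$ resulting intervals
\emph{canonical}, and write $I_1$ and $I_2$ for the first and second
halves of a non-singleton canonical interval $I$. There are $O(\log N)$
levels, each consisting of disjoint intervals. Any interval of indices
can be split, in $O(\log N)$ time, into $O(\log N)$ canonical ones. In
particular, if we store the minimum of a sequence over every canonical
interval, we can find its minimum over any interval in $O(\log N)$ time.

\paragraph{Monge matrices and defects.}
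The \emph{cell} $(i,j)$ of a matrix $M$ is the $2\times2$ submatrix in
rows $i,i+1$ and columns $j,j+1$. Its \emph{mixed difference} is
\[
\Delta M(i,j)=M_{i,j}+M_{i+1,j+1}-M_{i,j+1}-M_{i+1,j}.
\]
The cell is a \emph{defect} if $\Delta M(i,j)<0$. The matrices with no
defects are the \emph{inverse Monge} matrices. Transposing $M$
transposes its defects. For intervals $I$ and $J$, we write $M[I,J]$ for
the submatrix with rows $I$ and columns $J$.

\section{The Data Structure}

\subsection{Reduction to rectangles crossing a line}
\label{sec:strips}

We cut $B$ recursively into closed vertical \emph{strips}, starting with
$B$ itself. Let $P_\sigma$ be the set of points of $P$ in the interior
of a strip $\sigma$. If $P_\sigma=\emptyset$ then $\sigma$ is a leaf.
Otherwise we cut $\sigma$ along its \emph{splitter}, the vertical line
through a point of $P_\sigma$ with median $x$-coordinate. The resulting
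tree has $O(n)$ nodes and $O(\log n)$ levels, and takes $O(n\log n)$
time to build. On each level the sets $P_\sigma$ are disjoint, and any
point lies in at most two strips.

Let $R$ be an empty rectangle of positive area containing $q$, and let
$\sigma$ be the smallest strip containing $R$. Either $\sigma$ is a
leaf, and hence is itself an empty rectangle, or $R$ \emph{crosses} the
splitter of $\sigma$, meaning that the splitter meets its interior. A
query therefore visits the $O(\log n)$ strips containing $q$, takes one
candidate from each, and reports the largest. A leaf is its own
candidate. A non-leaf strip $\sigma$ has to solve the following
subproblem.

\begin{quote}
Given $q\in\sigma$, find an empty rectangle containing $q$ that is at
least as large as every empty rectangle in $\sigma$ that contains $q$
and crosses the splitter.
\end{quote}

\subsection{The matrix of a strip}
\label{sec:matrix}

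Fix a non-leaf strip $\sigma$ and put $m=|P_\sigma|$. Choose coordinates
so that the splitter is the $y$-axis, and write
$\sigma=[-\lambda^*,\rho^*]\times[y_0,y_{m+1}]$. List the points of
$P_\sigma$ as $p_k=(x_k,y_k)$, with $y_1\le\cdots\le y_m$. The room that
$p_k$ leaves to the left and to the right of the splitter is
\[
(\lambda_k,\rho_k)=
\begin{cases}
(-x_k,\ \rho^*) & \text{if } x_k<0,\\
(\lambda^*,\ x_k) & \text{if } x_k\ge0.
\end{cases}
\]
For \emph{all} $i,j\in\{0,\ldots,m+1\}$ define
\[
\lambda(i,j)=\min_{i<k<j}\lambda_k,\qquad
\rho(i,j)=\min_{i<k<j}\rho_k,\qquad
A_{ij}=(y_j-y_i)\bigl(\lambda(i,j)+\rho(i,j)\bigr),
\]
where minima over an empty range are $\lambda^*$ and $\rho^*$,
respectively. Thus $A$ is an $N\times N$ matrix with $N=m+2$. We do not
store it; two range minimum queries give any entry in $O(\log N)$ time.

For $i<j$, the entry $A_{ij}$ is the area of
\[
R_{ij}=[-\lambda(i,j),\,\rho(i,j)]\times[y_i,y_j]\subseteq\sigma .
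\]
This rectangle is empty: if $y_i<y_k<y_j$ then $i<k<j$, so
$x_k\le-\lambda(i,j)$ or $x_k\ge\rho(i,j)$. Conversely, let
$R=[x',x'']\times[y',y'']\subseteq\sigma$ be an empty rectangle crossing
the splitter, so that $x'<0<x''$ and $y'<y''$. Take the largest $i$ with
$y_i\le y'$ and the smallest $j$ with $y_j\ge y''$. For $i<k<j$ we have
$y'<y_k<y''$, hence $x_k\notin(x',x'')$, and hence
$[x',x'']\subseteq[-\lambda_k,\rho_k]$. So $R\subseteq R_{ij}$. To solve
the subproblem it therefore suffices to find a largest $R_{ij}$ that
contains $q$ and has $y_i<y_j$.

\paragraph{Queries as submatrices.}
Let $q=(x_q,y_q)\in\sigma$. There are one or two indices $h$ with
$y_h\le y_q\le y_{h+1}$ and $y_h<y_{h+1}$. Every $R_{ij}$ of positive
height containing $q$ has $i\le h<j$ for one of them, and we try each in
turn.

Say that $k\in\{1,\ldots,m\}$ \emph{blocks} $q$ if
$x_q\notin[-\lambda_k,\rho_k]$. Then
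$x_q\in[-\lambda(i,j),\rho(i,j)]$ exactly when no index strictly between
$i$ and $j$ blocks $q$. Let $i_q$ be the largest blocking index that is
at most $h$, or $0$ if there is none. Let $j_q$ be the smallest blocking
index greater than $h$, or $m+1$ if there is none. For $i\le h<j$ we get
\[
q\in R_{ij}\quad\Longleftrightarrow\quad i\ge i_q\ \text{ and }\ j\le j_q .
\]
We find $h$, $i_q$, and $j_q$ in $O(\log^2N)$ time by binary search,
using $\lambda(\cdot,\cdot)$ and $\rho(\cdot,\cdot)$ to test a range for
blocking indices. What remains is to find a largest entry of $A$ in rows
$i_q,\ldots,h$ and columns $h+1,\ldots,j_q$. The next lemma is all that
we need to know about $A$.

\begin{lemma}\label{lem:defects}
In $O(N\log^2N)$ time one can compute a set $D$ of at most $5m$ cells
that includes all the defects of $A$.
\end{lemma}

\begin{proof}
We first show that $\Delta\rho$ vanishes at almost every cell $(i,j)$.
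Put $a=i+1$. If $a>j$ then all four ranges involved are empty, and
$\Delta\rho(i,j)=0$. We put the $m$ cells with $a=j$ in $D$. If $a<j$
then, with $\mu=\rho(a,j)$,
\[
\Delta\rho(i,j)=\min\{\mu,\rho_a\}+\min\{\mu,\rho_j\}
-\min\{\mu,\rho_a,\rho_j\}-\mu .
\]
This is zero if $\rho_a\ge\mu$ or $\rho_j\ge\mu$. Otherwise every
$\rho_k$ with $a<k<j$ exceeds both $\rho_a$ and $\rho_j$. In that case,
depending on which of the two is smaller, either $j$ is the first index
after $a$ with value at most $\rho_a$, or $a$ is the last index before
$j$ with value at most $\rho_j$. There are at most $2m$ pairs $(a,j)$ of
these two forms, each found by a binary search on range minima. We put
their cells in $D$, and do the same for $\lambda$.

Now let $(i,j)\notin D$, so that the width $w=\lambda+\rho$ has
$\Delta w(i,j)=0$. Write
\[
w(i+1,j)=W,\qquad w(i,j)=W-s,\qquad w(i+1,j+1)=W-t .
\]
Then $w(i,j+1)=W-s-t$. Also $s,t\ge0$, since enlarging a range cannot
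increase a minimum. Put $H=y_j-y_{i+1}$, $\delta=y_{i+1}-y_i\ge0$, and
$\varepsilon=y_{j+1}-y_j\ge0$. Whatever the sign of $H$,
\begin{align*}
\Delta A(i,j)
&=(H+\delta)(W-s)+(H+\varepsilon)(W-t)
  -(H+\delta+\varepsilon)(W-s-t)-HW\\
&=\delta t+\varepsilon s\ \ge\ 0 .\qedhere
\end{align*}
\end{proof}

\subsection{Storing the upper envelopes}
\label{sec:env}

The \emph{upper envelope} of a canonical interval $I$ of rows is the
function $f_I(j)=\max_{i\in I}A_{ij}$. If $|I|>1$, we say that a half
$I'$ of $I$ \emph{wins} a set of columns if $f_{I'}=f_I$ on that set.
Let $D_I$ be the list of the cells of $D$ with both rows in $I$, sorted
by column. A cell belongs to at most one list on each level, so
\begin{equation}\label{eq:sum}
\sum_I\bigl(|D_I|+1\bigr)=O(N+|D|\log N)=O(N\log N).
\end{equation}
Sorting $D$ once and distributing it produces all the lists within this
time bound.

\begin{lemma}\label{lem:runs}
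Let $|I|>1$. Cut the sequence of columns between the two columns of each
cell of $D_I$. In each of the resulting blocks, $f_{I_2}-f_{I_1}$ is
nondecreasing.
\end{lemma}

\begin{proof}
Let $j$ and $j+1$ be in the same block. Then $\Delta A(i,j)\ge0$
whenever $i,i+1\in I$, which says that the increment $A_{i,j+1}-A_{ij}$
is nondecreasing in $i\in I$. So for some $\gamma$ the increments are at
most $\gamma$ in $I_1$ and at least $\gamma$ in $I_2$. Hence
$f_{I_1}(j+1)\le f_{I_1}(j)+\gamma$ and
$f_{I_2}(j+1)\ge f_{I_2}(j)+\gamma$.
\end{proof}

Thus each block consists of a prefix won by $I_1$, where
$f_{I_2}\le f_{I_1}$, followed by a suffix won by $I_2$; either may be
empty. We call these at most $2(|D_I|+1)$ intervals of columns the
\emph{runs} of $I$.

\paragraph{Envelope trees.}
For canonical intervals $I$ of rows and $J$ of columns, an
\emph{$(I,J)$-tree} is either
\begin{itemize}
\item a leaf, labeled by a row $i\in I$ with $A_{ij}=f_I(j)$ for all
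$j\in J$; or
\item (only if $|J|>1$) an internal node whose two children are an
$(I,J_1)$-tree and an $(I,J_2)$-tree.
\end{itemize}
For each $I$ we build such a tree $T_I$ for the interval of all columns.
Given a canonical $J$, we can walk down $T_I$ along the sequence of
halvings that leads to $J$, stopping early if we meet a leaf. In
$O(\log N)$ time this reaches an $(I,J)$-tree, which we denote by
$T_I[J]$. In particular, $T_I[\{j\}]$ is a leaf, so in $O(\log N)$ time
we obtain $f_I(j)$ and a row attaining it.

The trees are built from the small intervals $I$ to the large ones. The
tree $T_{\{i\}}$ is a leaf labeled $i$. For $|I|>1$ we first find the
runs of $I$, by one binary search in each block, evaluating $f_{I_1}$
and $f_{I_2}$ with their trees. We then apply the following recursive
rule, starting with the interval $J$ of all columns.

\begin{quote}
If $J$ lies in a single run, won by the half $I'$, return a pointer to
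$T_{I'}[J]$. Otherwise, recurse on $J_1$ and $J_2$, and return a new
node with the two results as its children.
\end{quote}

In the first case nothing is copied, and the result is an $(I,J)$-tree
because $I'\subset I$ and $f_{I'}=f_I$ on $J$. In the second case we say
that the node is \emph{created for} $(I,J)$. This happens only if $J$
straddles a boundary between two runs, and each boundary is straddled by
at most one $J$ on each level. So $T_I$ needs only
$O((|D_I|+1)\log N)$ new nodes. The same bound holds for the number of
applications of the rule and for the number of binary search steps, and
each of these takes $O(\log N)$ time. By (\ref{eq:sum}), all the trees
together take $O(N\log^2N)$ storage and $O(N\log^3N)$ time.

We repeat the construction, at the same cost, for the transposes of $A$
and $D$. This gives a tree $T^t_J$ for each canonical interval $J$ of
columns, which finds a largest entry of any given row within $J$ in
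$O(\log N)$ time.

\subsection{Answering a query}
\label{sec:query}

At each internal node of the trees $T_I$ we record the position and
value of a largest entry of $A[I,J]$, where $(I,J)$ is the pair for
which the node was created. Given these records, the following procedure
$\Max(I,J)$ finds a largest entry of $A[I,J]$, for \emph{any} canonical
$I$ and $J$, in $O(\log N)$ time.
\begin{itemize}
\item If $T_I[J]$ is an internal node, return its record. By the rule
above and induction on $|I|$, this node was created for a pair $(I',J)$
with $I'\subseteq I$ and $f_{I'}=f_I$ on $J$, so its record is also a
largest entry of $A[I,J]$.
\item If $T_I[J]$ is a leaf labeled $i$, then row $i$ contains a largest
entry of $A[I,J]$. Find it using $T^t_J$.
\end{itemize}
The same procedure computes the records. We go over the nodes in order
of creation, so that children precede parents, and give the node created
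for $(I,J)$ the larger of $\Max(I,J_1)$ and $\Max(I,J_2)$. This takes
$O(N\log^3N)$ time in all.

To find a largest entry of an arbitrary contiguous submatrix, we split
its rows and its columns into $O(\log N)$ canonical intervals each, and
call $\Max$ on every pair. By Section~\ref{sec:matrix}, this solves the
subproblem of the strip in $O(\log^3N)$ time.

Altogether, a strip with $m\ge1$ points needs $O(m\log^2n)$ storage and
$O(m\log^3n)$ preprocessing time. The values of $m$ sum to $O(n\log n)$
over all strips, and a query visits $O(\log n)$ strips. We have proved
the following.

\begin{theorem}\label{thm:main}
A set $P$ of $n$ points in an axis-parallel rectangle $B$ can be
preprocessed deterministically, in $O(n\log^4n)$ time, into a structure
of size $O(n\log^3n)$ that reports, for any $q\in B$ and in
$O(\log^4n)$ time, an axis-parallel rectangle of maximum area among
those that lie in $B$, contain $q$, and have no point of $P$ in their
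interior.
\end{theorem}

\section{Submatrix maxima in matrices with few defects}

Sections~\ref{sec:env} and~\ref{sec:query} use no geometry. We close by
stating what they prove about matrices, together with a small speedup
that Theorem~\ref{thm:main} does not need.

\begin{theorem}\label{thm:matrix}
Let $A$ be an $N\times N$ matrix whose entries can be evaluated in
constant time, given with a list of $K$ cells that includes all its
defects. In $O(N\log^2N+K\log^3N)$ time one can build a structure of
size $O(N\log N+K\log^2N)$ that finds a largest entry of any contiguous
submatrix in $O(\log^2N)$ time.
\end{theorem}

\begin{proof}
The sum in (\ref{eq:sum}) is now $O(N+K\log N)$, which gives the storage
and preprocessing bounds. To save a logarithm in the query, keep records
in the trees $T^t_J$ too. Split the query rows and columns into
canonical intervals as before. The halving paths to the column intervals
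have a union of size $O(\log N)$, so for each row interval $I$ one
traversal finds all the required nodes $T_I[J]$ in $O(\log N)$ time. The
nodes $T^t_J[I]$ are found in the same way. Each pair $(I,J)$ then takes
constant time. If either of its two nodes is internal, we use that
node's record. Otherwise they are leaves, labeled by a row $i$ and a
column $j$, and $A_{i'j'}\le A_{ij'}\le A_{ij}$ for all $i'\in I$ and
$j'\in J$.
\end{proof}

Range minima in a sequence of length $m$ can be found in constant time
from a table built in $O(m\log m)$ time and space \cite{BF}. With such
tables Theorem~\ref{thm:matrix} applies to the matrix of every strip,
and the query time in Theorem~\ref{thm:main} drops to $O(\log^3n)$.

\begin{thebibliography}{99}

\bibitem{AS}
A.~Aggarwal and S.~Suri,
Fast algorithms for computing the largest empty rectangle,
\emph{Proc.\ 3rd Sympos.\ Comput.\ Geom.}, 1987, 278--290.

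\bibitem{Aug}
J.~Augustine, S.~Das, A.~Maheshwari, S.~C.~Nandy, S.~Roy, and
S.~Sarvattomananda,
Querying for the largest empty geometric object in a desired location,
arXiv:1004.0558, 2010.

\bibitem{BF}
M.~A.~Bender and M.~Farach-Colton,
The LCA problem revisited,
\emph{Proc.\ LATIN}, 2000, 88--94.

\bibitem{Chan}
T.~M.~Chan,
Faster algorithms for largest empty rectangles and boxes,
\emph{Proc.\ 37th Sympos.\ Comput.\ Geom.}, 2021; arXiv:2103.08043.

\bibitem{CDL}
B.~Chazelle, R.~L.~Drysdale, and D.~T.~Lee,
Computing the largest empty rectangle,
\emph{SIAM J.\ Comput.} 15 (1986), 300--315.

\bibitem{Chen}
Y.~Chen,
Min-plus products and dynamic programming with few violations of the
adjacent Monge inequalities,
arXiv:2611.34733, 2026.

\bibitem{GGK}
P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka,
Core-sparse Monge matrix multiplication: Improved algorithm and
applications,
arXiv:2408.04613, 2024.

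\bibitem{GMW14}
P.~Gawrychowski, S.~Mozes, and O.~Weimann,
Improved submatrix maximum queries in Monge matrices,
\emph{Proc.\ ICALP}, 2014; arXiv:1307.2313.

\bibitem{GMW20}
P.~Gawrychowski, S.~Mozes, and O.~Weimann,
Submatrix maximum queries in Monge and partial Monge matrices are
equivalent to predecessor search,
\emph{ACM Trans.\ Algorithms} 16(2) (2020), Article 16.

\bibitem{KMNS}
H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir,
Submatrix maximum queries in Monge matrices and partial Monge matrices,
and their applications,
\emph{ACM Trans.\ Algorithms} 13(2) (2017), Article 26.

\bibitem{KS}
H.~Kaplan and M.~Sharir,
Finding the maximal empty rectangle containing a query point,
arXiv:1106.3628, 2011.

\bibitem{Russo}
L.~M.~S.~Russo,
Monge properties of sequence alignment,
\emph{Theoret.\ Comput.\ Sci.} 423 (2012), 30--49.

\bibitem{ST}
N.~Sarnak and R.~E.~Tarjan,
Planar point location using persistent search trees,
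\emph{Comm.\ ACM} 29 (1986), 669--679.

\bibitem{Vui}
J.~Vuillemin,
A unifying look at data structures,
\emph{Comm.\ ACM} 23 (1980), 229--239.

\end{thebibliography}

\end{document}
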